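\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\e{\varepsilon}
\def\d{\partial}
\def\om{\omega}
\def\V{{\mathcal V}}
\def\one{{\mathbf 1}}
\def\wto{\rightharpoonup}
\DeclareMathOperator{\IM}{Im}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{hyp}[theo]{Assumption}
\theoremstyle{remark}
\newtheorem*{rema}{{\sc Remark}}
\numberwithin{equation}{section}

\begin{document}
\title[Mass-critical NLS with potential]{Mass-critical nonlinear Schr\"odinger equations with subquadratic potential and large $L^2$ data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{equation}\label{nls}
i\d_tu+\frac12\Delta u=V(t,x)u+\mu F(u),\qquad u_{|t=0}=u_0\in L^2(\R^d),
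\end{equation}
where $d\ge1$, $F(u)=|u|^{4/d}u$, $\mu=1$ (defocusing case) or $\mu=-1$ (focusing case), and the real potential $V$ grows at most quadratically. Set
\[
q=\frac{2(d+2)}d,\qquad \|u\|_{S(I)}=\|u\|_{L^q(I\times\R^d)} .
\]
A solution on an interval $I$ is a function $u\in C(I;L^2)$, with finite $S$-norm on compact subintervals, which satisfies the equation in the sense of distributions. Its mass is $\|u(t)\|_{L^2}^2$. Let $Q$ be the positive radial $H^1$ solution of $\frac12\Delta Q-Q+Q^{1+4/d}=0$. Put $m_*=\infty$ if $\mu=1$, and $m_*=\|Q\|_{L^2}^2$ if $\mu=-1$. Without potential, the problem was solved by Dodson.

\begin{theo}[\cite{D1,D2,D3,D4}]\label{dodson}
If $V=0$ and $\|u_0\|_{L^2}^2<m_*$, then \eqref{nls} has a unique global solution, and $\|u\|_{S(\R)}<\infty$.
\end{theo}

For smooth potentials with bounded derivatives of order at least two, Fujiwara's construction \cite{Fu} gives Strichartz estimates. Then \eqref{nls} is locally well posed in $L^2$, and globally well posed for data of finite energy and variance with mass less than $m_*$ (see \cite{Caz,C11}). For data which are only in $L^2$, the local existence time is not controlled by the mass. When $V$ is an \emph{isotropic} quadratic form, the lens transform removes it (\cite{C02,C11,Tao}) and Theorem~\ref{dodson} applies. There is no such transform for an anisotropic trap.

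The energy-critical analogue was treated by Killip, Visan and Zhang \cite{KVZ} and by Jao \cite{J18}. The mass-critical problem is harder, because a concentrating wave may travel with arbitrarily large speed. With this problem in view, Jao, Killip and Visan \cite{JKV} ($d=1$) and Jao \cite{J20} ($d\ge2$) extended the inverse Strichartz theorems of \cite{B98,MV,CK,BV} to smooth subquadratic potentials satisfying additional conditions on their third derivatives. Large $L^2$ data have also been handled for the inverse-square potential \cite{Liu}, and for radial solutions on $\mathbb H^3$ \cite{WY}. To our knowledge, global existence for \eqref{nls} has remained open, even for the anisotropic harmonic oscillator.

We solve this problem with no condition on third derivatives, no regularity in time, and no sign condition.

\begin{hyp}\label{hyp}
The potential is $V=V_0+V_1$, where $V_0,V_1$ are real and measurable, $V_0(t,\cdot)\in C^{1,1}$, and the function
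\[
t\mapsto |V_0(t,0)|+|\nabla V_0(t,0)|+\|\nabla^2V_0(t)\|_{L^\infty}+\|V_1(t)\|_{L^\infty}
\]
is locally integrable on $\R$.
\end{hyp}

\begin{theo}\label{main}
Let $V$ satisfy Assumption~\ref{hyp}, and let $\|u_0\|_{L^2}^2\le m<m_*$.\\
1. The problem \eqref{nls} has a unique global solution. Its mass is constant, and it depends continuously on $u_0\in L^2$, locally uniformly in time.\\
2. There is a constant $C(m)$, independent of $V$, such that for every compact interval $I$,
\begin{equation}\label{bound}
\|u\|_{S(I)}^q\le C(m)\Big(1+\Big(|I|\int_I\|\nabla^2V_0(t)\|_{L^\infty}dt\Big)^{1/2}+\int_I\|V_1(t)\|_{L^\infty}dt\Big).
\end{equation}
\end{theo}

\begin{rema}
The focusing threshold is sharp already for $V=0$. If $V$ does not depend on time, the right hand side of \eqref{bound} grows linearly in $|I|$. The standing waves of the harmonic trap show that this is optimal.
\end{rema}

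\begin{rema}
If $\Omega$ is a real antisymmetric matrix, the substitution $u(t,x)=v(t,e^{t\Omega}x)$ removes a term $i(\Omega x)\cdot\nabla u$ from the right hand side of the equation, and preserves Assumption~\ref{hyp}. So the theorem covers rotating anisotropic traps and constant magnetic fields.
\end{rema}

Our second result is global in time. For quadratic potentials, scattering for data of finite energy and variance is known when the potential is isotropic and repulsive \cite{C03}, or has a repulsive component which is strong enough, depending on the data \cite{C05}. For the equation \eqref{nls} in the defocusing case, one repulsive direction suffices for all $L^2$ data, however weak it is and however the other directions confine.

\begin{theo}\label{scat}
Let $\mu=1$, and let $V=V(x)$ be a real polynomial of degree two whose Hessian has a negative eigenvalue. If $\|u_0\|_{L^2}^2\le m$, then $\|u\|_{S(\R)}\le C(m,V)$, and there exist $u_\pm\in L^2$ such that
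\[
\big\|u(t)-e^{it(\frac12\Delta-V)}u_\pm\big\|_{L^2}\longrightarrow0\quad\text{as }t\to\pm\infty .
\]
\end{theo}

The starting point is the work of Carles and Miller \cite{CM} on focusing semiclassical data. There, a concentrated wave feels only the nonlinearity inside a boundary layer, and only the potential beyond it. The tools are operators of the form $f(t)e^{i\phi}\nabla e^{-i\phi}$, where $\phi$ solves the eikonal equation. It is shown in \cite{CM} that such operators commute with the linear equation only when $V$ is a polynomial of degree at most two.

We observe that for a general subquadratic $V$, and $\phi$ the phase of a point source, the commutator is harmless. The resulting estimates do not depend on the speed of the wave. Combined with the decoupling theorem of Bourgain and Demeter \cite{BD}, they give an inverse Strichartz theorem for all such potentials. Each concentration is then treated as a boundary layer, in which Theorem~\ref{dodson} applies. For Theorem~\ref{scat} we use the exactly commuting operators of \cite{CM}.

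Several other devices are borrowed. The localization in time in Section~\ref{sec:inv} is from \cite{JKV}, and the Whitney decomposition is from \cite{TVV}. Variable coefficients are handled by iterating decoupling on small cells, as in \cite{BHS}. The induction on the mass follows \cite{B99,KM,TVZ}.

The linear equation is studied in Section~\ref{sec:lin}, and the local theory is recalled in Section~\ref{sec:loc}. Section~\ref{sec:inv} contains the inverse Strichartz theorem, and Section~\ref{sec:layer} the analysis of one boundary layer. Theorems~\ref{main} and \ref{scat} are proved in Sections~\ref{sec:gwp} and \ref{sec:rep}. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$.

\section{The linear equation}\label{sec:lin}

\subsection{Changes of frame}
Fix an even function $\rho\in C_c^\infty(\R^d)$ with integral one. There are constants $c_0,c_\alpha>0$ such that, for $W\in C^{1,1}$ and $|\alpha|\ge2$,
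\begin{equation}\label{moll}
\|W-\rho*W\|_\infty\le c_0\|\nabla^2W\|_\infty,\qquad \|\d^\alpha(\rho*W)\|_\infty\le c_\alpha\|\nabla^2W\|_\infty .
\end{equation}
Let $\V_\e$ be the set of real potentials, smooth in $x$, such that $V(t,0)$ and $\nabla V(t,0)$ are locally integrable and
\[
\int_t^{t+2}\|\d_x^\alpha V(s)\|_\infty ds\le\e c_\alpha\qquad\text{for all }t\in\R,\ |\alpha|\ge2 .
\]
We fix a small $\e_0=\e_0(d)$ and set $\V=\V_{\e_0}$. Implicit constants are uniform over $\V$. This class is invariant under translation and reversal of time, so we often state estimates for the initial time $0$ and $t>0$ only. We call $V$ \emph{centred} if $V(t,0)=0$ and $\nabla V(t,0)=0$.

Commuting $x^\alpha\d^\beta$ with the equation $i\d_tu+\frac12\Delta u=Vu$ gives a closed energy estimate for $\sum_{|\alpha|+|\beta|\le k}\|x^\alpha\d^\beta u\|_2$. By truncating $V$ and passing to the limit, one obtains a unitary propagator $U(t,s)$ which preserves the Schwartz class. The Schwartz bounds are uniform when $V\in\V$ is centred and $|t-s|\le2$.

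A \emph{frame} consists of a time $t_0$, a scale $\lambda\in(0,1]$, and a trajectory $\gamma$, that is, a solution of $\ddot\gamma=-\nabla V(t,\gamma)$. Define $\tilde u$ by
\begin{equation}\label{frame}
u(t,x)=\lambda^{-d/2}e^{i\dot\gamma(t)\cdot(x-\gamma(t))+ia(t)}\,\tilde u\Big(\frac{t-t_0}{\lambda^2},\frac{x-\gamma(t)}\lambda\Big),
\end{equation}
where $\dot a=\frac12|\dot\gamma|^2-V(t,\gamma)$. Then $u$ solves \eqref{nls}, or the linear equation, if and only if $\tilde u$ solves the same equation with the potential
\[
\tilde V(\tau,z)=\lambda^2\big(V(t,\gamma+\lambda z)-V(t,\gamma)-\lambda z\cdot\nabla V(t,\gamma)\big),\qquad t=t_0+\lambda^2\tau .
\]
The mass and the $S$-norm are unchanged. The potential $\tilde V$ is centred, and $\tilde V\in\V_\e$ if $V\in\V_\e$.

\subsection{Phases and operators}

\begin{lem}\label{phase}
Let $V\in\V$ and $0<t\le2$. There is a unique trajectory with $\gamma(0)=y$ and $\gamma(t)=x$. Its action $\phi_y(t,x)$ satisfies $\d_t\phi_y+\frac12|\nabla\phi_y|^2+V=0$, and
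\begin{equation}\label{grad}
\nabla\phi_y(t,x)=\frac{x-y}t+\sigma(t,x,y),\qquad|\d_{x,y}^\alpha\sigma|\lesssim_\alpha\e_0\quad(|\alpha|\ge1).
\end{equation}
The map $x\mapsto\dot\gamma(0)$ is a diffeomorphism of $\R^d$ with differential $t^{-1}\mathrm{Id}+O(\e_0)$.
\end{lem}

\begin{proof}
Let $G$ be the Dirichlet Green function of $-\d_s^2$ on $[0,t]$, so that $0\le G\le t$. The trajectory is the fixed point of
\[
\gamma(s)=y+\frac st(x-y)+\int_0^tG(s,s')\nabla V(s',\gamma(s'))ds',
\]
which is a contraction for small $\e_0$. Differentiating this identity shows, by induction, that the derivatives of $\gamma$ in $(x,y)$ of every positive order are bounded. The eikonal equation and $\nabla\phi_y=\dot\gamma(t)$ are the usual variational formulas. Finally,
\[
\dot\gamma(t)=\frac{x-y}t-\int_0^t\frac st\nabla V(s,\gamma)ds,\qquad
\dot\gamma(0)=\frac{x-y}t+\int_0^t\Big(1-\frac st\Big)\nabla V(s,\gamma)ds,
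\]
which gives the remaining claims.
\end{proof}

The next estimate is due to Fujiwara when the bounds on $V$ are uniform in time. We include a wave packet proof, in the manner of \cite{KoT}.

\begin{lem}\label{disp}
For $V\in\V$ and $0<|t-s|\le2$, we have $\|U(t,s)\|_{L^1\to L^\infty}\lesssim|t-s|^{-d/2}$. Hence $\|U(t,s)\|_{L^{q'}\to L^q}\lesssim|t-s|^{-2/q}$.
\end{lem}

\begin{proof}
By scaling, we may assume $s=0$ and $1\le t\le2$. Let $w$ be a Schwartz function with $\|w\|_2=1$, and $w_{y,\xi}(x)=e^{i\xi\cdot(x-y)}w(x-y)$. In the frame of the trajectory $\gamma_{y,\xi}$ with initial data $(y,\xi)$, the potential is centred. Therefore $|U(t,0)w_{y,\xi}(x)|\lesssim\langle x-\gamma_{y,\xi}(t)\rangle^{-d-1}$. Since $f=(2\pi)^{-d}\iint\langle f,w_{y,\xi}\rangle w_{y,\xi}\,dyd\xi$, the kernel of $U(t,0)$ at $(x,x')$ is bounded by a constant times
\[
\iint\langle x-\gamma_{y,\xi}(t)\rangle^{-d-1}\langle x'-y\rangle^{-d-1}d\xi dy .
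\]
This is $O(1)$ by the last statement of Lemma~\ref{phase}.
\end{proof}

Fix $a>2$ and $b\in(q,\infty)$ with $\frac2a+\frac db=\frac d2$. By \cite{KT}, if $i\d_tu+\frac12\Delta u=Vu+f$ on an interval $I\ni t_0$ of length at most $2$, then
\begin{equation}\label{str}
\|u\|_{L^\infty L^2}+\|u\|_{S(I)}+\|u\|_{L^aL^b}\lesssim\|u(t_0)\|_2+\|f\|_{L^{q'}_{t,x}+L^1L^2}.
\end{equation}

We now introduce the operators
\[
A_y(t)=t\,e^{i\phi_y}\nabla\big(e^{-i\phi_y}\,\cdot\,\big).
\]
For $V=0$, $A_y(t)=t\nabla-i(x-y)$ commutes with the equation. In general it does not, but the following estimate survives.

\begin{lem}\label{vf}
Let $V\in\V$, $u(t)=U(t,0)g$ and $0<t\le2$. The function $\psi=e^{-i\phi_y}u$ solves
\begin{equation}\label{psi}
\d_t\psi+\nabla\phi_y\cdot\nabla\psi+\frac12(\Delta\phi_y)\psi=\frac i2\Delta\psi ,
\end{equation}
and for every multi-index $\alpha$,
\begin{equation}\label{vfest}
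\|A_y(t)^\alpha u(t)\|_2=t^{|\alpha|}\|\d^\alpha\psi(t)\|_2\lesssim_\alpha\|\langle x-y\rangle^{|\alpha|}g\|_2 .
\end{equation}
\end{lem}

\begin{proof}
By density, take $g$ in the Schwartz class. The eikonal equation gives \eqref{psi}, which reads $(\d_t+L)\psi=0$ with $L$ skew-adjoint. Put $\psi_\alpha=t^{|\alpha|}\d^\alpha\psi$. We have $[\d^\alpha,t^{-1}(x-y)\cdot\nabla]=t^{-1}|\alpha|\d^\alpha$, and this term cancels the derivative of $t^{|\alpha|}$. Thus
\[
(\d_t+L)\psi_\alpha=-t^{|\alpha|}\big[\d^\alpha,\sigma\cdot\nabla+\tfrac12\operatorname{div}\sigma\big]\psi .
\]
By \eqref{grad}, the right hand side is pointwise $\lesssim\sum_{|\beta|\le|\alpha|}|\psi_\beta|$. Since $A_y(t)=t\nabla-i(x-y)-it\sigma$, we have $\|\psi_\beta(t)\|_2\to\|(x-y)^\beta g\|_2$ as $t\to0$. Gronwall's lemma concludes.
\end{proof}

\begin{lem}\label{comp}
Let $V_n\in\V$ be centred, and let $V_\infty\in\V$ be a quadratic form independent of time. Assume $\int_{-T}^T\|\nabla^2(V_n-V_\infty)\|_\infty dt\to0$ for every $T$. Denote the propagators by $U_n(t,s)$ and $U_\infty(t-s)$.\\
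1. For $f\in L^2$, $U_n(t,s)f\to U_\infty(t-s)f$ in $L^2$, locally uniformly in $(t,s)$. For fixed $s$, the convergence also holds in $S(I)$ if $I$ is bounded.\\
2. Let $f_n\wto0$ in $L^2$, with supports in a fixed cube, and let $t_n\to t$ with $0<|t-s|\le1$. Then $U_n(t_n,s)f_n\to0$ in $L^2_{\rm loc}(\R^d)$.\\
3. If $f_n\wto0$ in $L^2$, then $U_n(\cdot,s)f_n\to0$ in $L^2_{\rm loc}(\R^{1+d})$.
\end{lem}

\begin{proof}
For Schwartz functions, the $L^2$ convergence follows from Duhamel's formula and $|V_n-V_\infty|\lesssim|x|^2\|\nabla^2(V_n-V_\infty)\|_\infty$. The general case follows by density. Interpolation with the $L^aL^b$ bound gives the convergence in $S(I)$.

In the second point, the sequence tends weakly to zero by the first point. Since $V_n$ is centred, $|\nabla\phi_0|\lesssim|x|/|t-s|$. So the sequence is bounded in $H^1_{\rm loc}$ by \eqref{vfest}, and Rellich's theorem applies.

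For the third point, let $|J|\le1$, let $B$ be a cube, and set $h_n(t)=\one_BU_n(t,s)f_n$. Then $h_n(t)\wto0$ for every $t$, and
\[
\|h_n\|_{L^2(J\times\R^d)}^4\lesssim\Big\|\int_JU_n(s,t)h_n(t)dt\Big\|_2^2=\iint_{J^2}\langle U_n(t',t)h_n(t),h_n(t')\rangle dtdt' .
\]
This tends to zero by the second point and dominated convergence.
\end{proof}

\subsection{Quadratic potentials with a repulsive direction}
Let $V$ be as in Theorem~\ref{scat}. After a rotation and a change of frame with a small scale, we may assume
\begin{equation}\label{quad}
V=\frac12\sum_{j=1}^d\delta_j\om_j^2x_j^2\in\V,\qquad\delta_j\in\{-1,0,1\},\quad\om_j>0,\quad\delta_1=-1 .
\end{equation}
Write $\om=\om_1$ and $U(t)=U(t,0)$. Whenever \eqref{quad} is assumed, constants may depend on $V$. Let $g_j,h_j$ solve $\ddot z=-\delta_j\om_j^2z$ with initial data $(0,1)$ and $(1,0)$ respectively. Mehler's formula and interpolation give
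\[
\|U(t)\|_{L^{q'}\to L^q}\lesssim p(t):=\prod_j|g_j(t)|^{-1/(d+2)} .
\]
The function $g_1$ grows exponentially, and the other $g_j$ have only simple zeros. By H\"older's inequality, there is $c>0$ such that
\begin{equation}\label{p}
p(t)\lesssim|t|^{-2/q}\quad(|t|\le1),\qquad\|p\|_{L^{q/2}(k\le|t|\le k+1)}\lesssim e^{-ck}\quad(k\ge1).
\end{equation}
The $TT^*$ argument then shows that \eqref{str}, without the $L^aL^b$ norm, holds on every interval (as in \cite{C05}).

The next lemma says that partial refocusing is too weak to matter. It is the argument of \cite[Section~2]{CM}.

\begin{lem}\label{ext}
Assume \eqref{quad}, and let $U^\lambda$ be the propagator for the potential $\lambda^4V$. For every Schwartz function $f$ and $T\ge1$,
\[
\limsup_{\lambda\to0}\int_{|t|\ge T}\|U^\lambda(t)f\|_q^q\,dt\lesssim_f\frac1T .
\]
\end{lem}

\begin{proof}
We have $U(t)x_jU(-t)=h_jx_j+ig_j\d_j$ and $U(t)i\d_jU(-t)=-\delta_j\om_j^2g_jx_j+ih_j\d_j$. These operators are $ig_j\d_j$ and $ih_j\d_j$, conjugated by quadratic phases. For $\lambda^4V$, the functions $g_j(t),h_j(t)$ become $\lambda^{-2}g_j(\lambda^2t),h_j(\lambda^2t)$. Hence
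\[
\big\|\d_j|U^\lambda(t)f|\big\|_2\lesssim_f\big(\lambda^{-2}|g_j(\lambda^2t)|+|h_j(\lambda^2t)|\big)^{-1}.
\]
By the Gagliardo--Nirenberg inequality $\|v\|_q^q\lesssim\|v\|_2^{q-2}\prod_j\|\d_jv\|_2^{2/d}$, the integral in the lemma is at most a constant times
\[
\lambda^2\int_{|t|\ge T\lambda^2}\prod_j\big(|g_j(t)|+\lambda^2|h_j(t)|\big)^{-2/d}dt .
\]
The region $|t|\le1$ contributes $O(1/T)$. On $k\le|t|\le k+1$, the factor $j=1$ is $O(e^{-2\om k/d})$. By H\"older's inequality, the integral of the other factors there is $\lesssim\int_0^1(s+\lambda^2)^{-2(d-1)/d}ds=o(\lambda^{-2})$. Sum over $k\ge1$.
\end{proof}

\section{Local existence results}\label{sec:loc}

We have $\|F(u)\|_{L^{q'}_{t,x}}=\|u\|_{L^q_{t,x}}^{q-1}$ and $|F(u)-F(v)|\lesssim(|u|^{4/d}+|v|^{4/d})|u-v|$. The following facts are the standard consequences of these relations and of the Strichartz estimates (see \cite{Caz,TVZ}).

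\begin{prop}\label{local}
Let $V\in\V$ and $|I|\le2$, or let $V$ satisfy \eqref{quad} and $I$ be arbitrary. Let $t_0\in I$.\\
1. Let $W\in L^1(I;L^\infty)$ be real. For the potential $V+W$, every $L^2$ datum at time $t_0$ generates a unique maximal solution in $I$. It conserves mass, depends continuously on the datum, and can be continued as long as its $S$-norm is finite.\\
2. There is $\delta_0\in(0,1/2)$ such that, for the potential $V$, the condition $\|U(\cdot,t_0)u(t_0)\|_{S(I)}\le\delta_0$ implies $\|u\|_{S(I)}\le2\delta_0$.\\
3. For every $M$ there are $\eta_0,C>0$ with the following property. Let $u_1,u_2$ solve \eqref{nls} on $I$ with additional source terms $e_1,e_2$. If $\|u_1\|_{S(I)}\le M$ and
\[
\eta:=\|u_1(t_0)-u_2(t_0)\|_2+\|e_1-e_2\|_{L^{q'}_{t,x}+L^1L^2}\le\eta_0,
\]
then $\|u_1-u_2\|_{S(I)}+\|u_1-u_2\|_{L^\infty L^2}\le C\eta$.
\end{prop}

Here the equation is equivalent to its Duhamel formulation, as one sees by testing against Schwartz solutions of the linear equation. We refer to the third point as \emph{stability}. All these statements are invariant under changes of frame.

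\section{Concentration of linear solutions}\label{sec:inv}

The aim of this section is the following inverse Strichartz theorem. It provides a frame in which a fixed part of the mass stays in a fixed cube at two separated times.

\begin{prop}\label{inverse}
Let $V\in\V$ and $|I|\le1$, or let $V$ satisfy \eqref{quad} and $I$ be arbitrary. For every $\delta>0$, there are $c>0$ and a cube $B_0$ centred at the origin with the following property. Let $u$ be a linear solution with mass at most one and $\|u\|_{S(I)}\ge\delta$. Then there are a frame with $t_0\in I$, and a time $\tau$ with $c\le|\tau|\le1$, such that
\[
\|\one_{B_0}\tilde U(\tau,0)\one_{B_0}\tilde u(0)\|_2\ge c .
\]
In the first case, $c$ and $B_0$ do not depend on $V$.
\end{prop}

\subsection{Waves issued from a set of bounded measure}\label{sec:small}
Fix $V\in\V$, $M\ge1$ and $\theta\in(0,1/2)$. In this subsection, constants depend on $M$ and $\theta$, and \emph{all data vanish outside a set of measure at most $M$}. For a datum $g$ and a cube $B$, write $g_B=\one_Bg$, $u=U(\cdot,0)g$ and $u_B=U(\cdot,0)g_B$. By Lemma~\ref{disp}, for $\theta/4\le t\le2$,
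\begin{equation}\label{basic}
\|u(t)\|_\infty\lesssim\|g\|_1\lesssim\|g\|_2,\qquad\|u(t)\|_q\lesssim\|g\|_{q'} .
\end{equation}

We use the decoupling theorem in the following rescaled form.

\begin{theo}[\cite{BD}]\label{dec}
Let $0<\varrho\le r$, and let the points $\eta_i\in\R^d$ be $\varrho$-separated, with $|\eta_i|\lesssim r$. Suppose that the space-time Fourier transform of $f_i$ is supported where $|\xi-\eta_i|\lesssim\varrho$ and $|\tau+\frac12|\xi|^2|\lesssim\varrho^2$. Then, for every $\epsilon>0$,
\[
\Big\|\sum_if_i\Big\|_{L^q(\R^{1+d})}\lesssim_\epsilon(r/\varrho)^\epsilon\Big(\sum_i\|f_i\|_{L^q(\R^{1+d})}^2\Big)^{1/2}.
\]
\end{theo}

\begin{lem}\label{step}
Let $g$ be supported in a dyadic cube $B$ of large side $r$. Divide $B$ into dyadic cubes $B'$ of side $r'\in[r^{3/4},2r^{3/4})$. Let $J\subset[\theta/2,3/2]$ be an interval, and $J^+$ its $r^{-1/4}$-neighbourhood. For every $\epsilon>0$,
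\[
\|u\|_{S(J)}\lesssim_\epsilon r^\epsilon\Big(\sum_{B'}\|u_{B'}\|_{S(J^+)}^2\Big)^{1/2}+r^{-1/q}\|g\|_2 .
\]
\end{lem}

\begin{proof}
Normalize $\|g\|_2=1$. Let $y$ be the centre of $B$, and set $\psi=e^{-i\phi_y}u$ and $\psi_{B'}=e^{-i\phi_y}u_{B'}$.

\emph{Cells.} Let $(t_j)$ be a maximal $\frac12r^{-1/4}$-separated subset of $J$. For $k\in\Z^d$, let $c_{jk}(t)$ be the integral curve of $\nabla\phi_y$ with $c_{jk}(t_j)=k$. Take $\chi\in C_c^\infty(-1,1)$ equal to one on $[-\frac12,\frac12]$, and $\zeta\in C_c^\infty(\R^d)$ equal to one for $|z|\le\sqrt d$. For any function $h$, put
\[
h^{jk}(t,z)=\chi\big(r^{1/4}(t-t_j)\big)\zeta(z)\,h\big(t,c_{jk}(t)+z\big).
\]
By \eqref{grad}, the flow of $\nabla\phi_y$ over a time $r^{-1/4}$ is $2$-bi-Lipschitz when $r$ is large. So the cells on which the cut-offs are supported have bounded overlap, and the sets where the cut-offs equal one cover $J\times\R^d$.

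\emph{Localization near the paraboloid.} On a cell, $\nabla\phi_y-\dot c_{jk}$ and $\Delta\phi_y$ are bounded. By \eqref{vfest}, $\|\nabla\psi(t)\|_2\lesssim r$. Hence \eqref{psi} gives
\begin{equation}\label{loc1}
\sum_{j,k}\big\|(i\d_t+\tfrac12\Delta)\psi^{jk}\big\|_{L^2(\R^{1+d})}^2\lesssim r^2 .
\end{equation}

\emph{Localization in frequency.} Let $y'$ be the centre of $B'$, and $\Psi=\phi_{y'}-\phi_y$. Then $|\nabla\Psi|\lesssim r$, and the higher space derivatives of $\Psi$ are bounded. Subtracting the two eikonal equations gives
\[
(\d_t+\nabla\phi_y\cdot\nabla)\Psi=-\tfrac12|\nabla\Psi|^2 .
\]
Differentiating, we find $(\d_t+\nabla\phi_y\cdot\nabla)\nabla\Psi=O(r)$. Therefore $\nabla\Psi=\eta_{B'}^{jk}+O(r')$ on the cell $(j,k)$, where $\eta_{B'}^{jk}=\nabla\Psi(t_j,k)$. Write $\psi_{B'}=e^{i\Psi}e^{-i\phi_{y'}}u_{B'}$, and apply \eqref{vfest} with the source point $y'$. For every $\alpha$, we get
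\begin{equation}\label{loc2}
\sum_{j,k}\big\|(-i\nabla-\eta_{B'}^{jk})^\alpha\psi_{B'}^{jk}\big\|_{L^2(\R^{1+d})}^2\lesssim_\alpha(r')^{2|\alpha|}.
\end{equation}
By \eqref{grad}, for fixed $(j,k)$ the points $\eta_{B'}^{jk}$ are $O(r)$ and $cr'$-separated.

\emph{Decoupling.} Let $\epsilon$ be small and $\varrho=r^\epsilon r'$. Let $\nu\in C_c^\infty(\R)$ equal one near zero. Let $\Pi$ and $\Pi_{B'}^{jk}$ be the Fourier multipliers with symbols $\nu((\tau+\frac12|\xi|^2)/\varrho^2)$ and $\nu(|\xi-\eta_{B'}^{jk}|/\varrho)$. Their product is bounded on $L^q$ uniformly, since its symbol is an affine image of a fixed test function. Write $\psi^{jk}=f^{jk}+e^{jk}$, with
\[
f^{jk}=\sum_{B'}\Pi\,\Pi_{B'}^{jk}\psi_{B'}^{jk},\qquad e^{jk}=(1-\Pi)\psi^{jk}+\Pi\sum_{B'}(1-\Pi_{B'}^{jk})\psi_{B'}^{jk}.
\]
By \eqref{loc1}, and \eqref{loc2} with $|\alpha|=N$ large,
\[
\Big(\sum_{j,k}\|e^{jk}\|_{L^2}^2\Big)^{1/2}\lesssim r\varrho^{-2}+r^{d-\epsilon N}\lesssim r^{-1/2}.
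\]
Split the points $\eta_{B'}^{jk}$ into $O(r^{d\epsilon})$ families which are $\varrho$-separated. Theorem~\ref{dec} yields $\|f^{jk}\|_{L^q}\lesssim r^{(d+1)\epsilon}(\sum_{B'}\|\psi_{B'}^{jk}\|_{L^q}^2)^{1/2}$. Since $\psi^{jk}$ is bounded by \eqref{basic}, we have pointwise $|\psi^{jk}|^q\lesssim|f^{jk}|^q+|e^{jk}|^2$. Integrate, sum over $(j,k)$, and use Minkowski's inequality. The lemma follows after renaming $\epsilon$.
\end{proof}

Decoupling loses a small power of $r$. We recover it from the transversality of waves coming from distant sources, by means of an interaction functional as in \cite{PV}.

\begin{lem}\label{trans}
Let $g,g'$ have $L^2$ norms at most one. Suppose they are supported in cubes of side $\varrho\ge1$ whose centres $y,y'$ are at distance $r\ge8$. The corresponding solutions satisfy
\[
\|uu'\|_{L^{q/2}([\theta,1]\times\R^d)}\lesssim\big(\varrho\,r^{-1/(d+1)}\big)^{1/(d+2)}.
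\]
\end{lem}

\begin{proof}
We may assume $\varrho\le r^{1/(d+1)}$, since otherwise \eqref{basic} suffices. By mollification, we may also assume that $g,g'$ are smooth, with bounded $L^1$ norms. Let $\mathsf n=|u|^2$. By \eqref{psi} and \eqref{vfest},
\[
\d_t\mathsf n+\operatorname{div}(\mathsf n\nabla\phi_y+\mathsf j)=0,\qquad\mathsf j=\IM(\bar\psi\nabla\psi),\qquad\|\mathsf j\|_1+\|\nabla\mathsf n\|_1\lesssim\varrho .
\]
The same holds for $\mathsf n'=|u'|^2$, with $y'$ in place of $y$. Let $e=(y'-y)/r$. Let $\zeta\ge0$ be smooth, supported in $|z|\le1/4$, and equal to one for $|z|\le1/8$. Consider the bounded quantity
\[
\mathcal I(t)=\iint\mathsf n(t,x)\mathsf n'(t,x')\arctan\big((x-x')\cdot e\big)\,\zeta\Big(\frac{x-x'}r\Big)dxdx' .
\]
For $|x-x'|\le r/4$, \eqref{grad} shows that $v=\nabla\phi_y(t,x)-\nabla\phi_{y'}(t,x')$ satisfies $v\cdot e\ge r/4$ and $|v|\lesssim r$. In $\dot{\mathcal I}$, the terms where the derivative falls on $\zeta$ are $O(1)$, and the terms containing $\mathsf j$ or $\mathsf j'$ are $O(\varrho)$. The remaining term has a sign, so
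\[
\int_\theta^1\iint_{|x-x'|\le1}\mathsf n(t,x)\mathsf n'(t,x')\,dxdx'dt\lesssim\varrho/r .
\]
Compare $\mathsf n$ with its average over balls of radius $h\le1$, and use $\|\mathsf n'\|_\infty\lesssim1$. This gives
\[
\int_\theta^1\int\mathsf n\mathsf n'\,dxdt\lesssim h^{-d}\varrho/r+h\varrho .
\]
With $h=r^{-1/(d+1)}$, we obtain $\|uu'\|_{L^2_{t,x}}^2\lesssim\varrho\,r^{-1/(d+1)}$. Interpolate with the bound of $uu'$ in $L^1_{t,x}$ if $d\ge2$, or in $L^\infty_{t,x}$ if $d=1$.
\end{proof}

\begin{prop}\label{refined}
There is $\kappa=\kappa(d)>0$ such that, for every dyadic $R\ge1$,
\[
\|u\|_{S([\theta,1])}^2\lesssim R^{-\kappa}\|g\|_2^2+\sum_B\|g_B\|_{q'}^2 ,
\]
where $B$ runs over the dyadic cubes of side $R$.
\end{prop}

\begin{proof}
All space-time norms are taken on $[\theta,1]\times\R^d$. Let $D,D'$ be non-adjacent dyadic cubes of side $r$ whose parents are adjacent or equal. We claim that
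\begin{equation}\label{bil}
\|u_Du_{D'}\|_{L^{q/2}}\lesssim r^{-\kappa}\|g_D\|_2\|g_{D'}\|_2 .
\end{equation}
We may assume that $r$ is large and that both norms on the right equal one. Let $\beta=1/(4(d+1)(d+2))$. Subdivide $D$ repeatedly as in Lemma~\ref{step}, until the side is at most $r^\beta$. The number of steps depends only on $d$. Call a final cube \emph{heavy} if $g\ne0$ on a subset of it of measure larger than $r^{-\beta}$, and \emph{light} otherwise. There are $O(r^\beta)$ heavy cubes. Split $u_D=u_D^{\rm h}+u_D^{\rm l}$ accordingly, and do the same for $D'$.

For a light cube $B$, \eqref{basic} and H\"older's inequality give $\|u_B(t)\|_q\lesssim r^{-\beta/(d+2)}\|g_B\|_2$. Apply Lemma~\ref{step} to $u_D^{\rm l}$ at each stage of the subdivision. It is only applied to cubes of side larger than $r^\beta$, so the time intervals stay inside $[\theta/2,3/2]$. The errors at each stage add up in $\ell^2$. We obtain
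\[
\|u_D^{\rm l}\|_{L^q}\lesssim_\epsilon r^\epsilon\big(r^{-\beta/(d+2)}+r^{-\beta/q}\big),
\]
and the same bound for $u_{D'}^{\rm l}$. Moreover $u_D^{\rm h},u_D^{\rm l},u_{D'}^{\rm h},u_{D'}^{\rm l}$ are bounded in $L^q$. Finally, Lemma~\ref{trans}, summed over the pairs of heavy cubes, gives
\[
\|u_D^{\rm h}u_{D'}^{\rm h}\|_{L^{q/2}}\lesssim r^{2\beta}\big(r^{\beta-1/(d+1)}\big)^{1/(d+2)}\le r^{-\beta}.
\]
This proves \eqref{bil}, with $\kappa=\beta/(4(d+2))$.

We may assume that $g$ has compact support. By the Whitney decomposition of $\R^d\times\R^d$, $|u|^2$ is the sum of the products $u_B\bar u_{B'}$ over adjacent or equal cubes of side $R$, and of the products $u_D\bar u_{D'}$ as above with $r=R,2R,4R,\dots$ Each cube has $O(1)$ partners. Use the triangle inequality in $L^{q/2}$, then \eqref{basic} for the first sum and \eqref{bil} for the second.
\end{proof}

\subsection{Proof of Proposition~\ref{inverse}}
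Constants now depend on $\delta$.

\emph{Choice of the scale.} Put $k(t)=\one_I(t)\|u(t)\|_q^{q-1}$, so that $\|k\|_{L^{q'}}\lesssim1$, and let
\[
\Theta=\sup_{|J|\le1}|J|^{-1/q}\int_Jk ,
\]
where $J$ runs over intervals. Pairing $u$ with $\one_I|u|^{q-2}u$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}\label{tt}
\delta^{2q}\le\iint\|U(t,s)\|_{L^{q'}\to L^q}\,k(t)k(s)\,dtds .
\end{equation}
Let $k^*$ be the maximal function of $k$. For every $\ell>0$, a dyadic decomposition gives
\[
\int_{|t-s|\le1}|t-s|^{-2/q}k(s)ds\lesssim\ell^{1-2/q}k^*(t)+\ell^{-1/q}\Theta .
\]
Optimizing in $\ell$ bounds this by $k^*(t)^{q'-1}\Theta^{2-q'}$. So the region $|t-s|\le1$ contributes $O(\Theta^{2-q'})$ to \eqref{tt}.

The region $|t-s|>1$ occurs only in the case \eqref{quad}. By \eqref{p}, $p\one_{|t|>1}$ is the sum of a function arbitrarily small in $L^{q/2}$ and of a bounded function with compact support. By Young's inequality, the first can be made to contribute at most $\delta^{2q}/2$. The second contributes $O(\sum_j(\int_j^{j+1}k)^2)=O(\Theta^{2-q'})$.

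Hence $\Theta\gtrsim1$. After a change of frame which maps a suitable interval $J$ to $[0,1]$, we have $\int_0^1k\gtrsim1$.

\emph{Concentration on sets of bounded measure.} The norms $\|k\|_{L^{q'}}$ and $\|u\|_{L^a([0,1];L^b)}$ are bounded. So there is a set $T\subset I\cap[0,1]$ with $|T|\gtrsim1$, on which $\|u(t)\|_q\gtrsim1$ and $\|u(t)\|_b\lesssim1$. Let $E_t=\{|u(t)|\ge c_1\}$ and $g_t=\one_{E_t}u(t)$. Then $|E_t|\le c_1^{-2}$ and $\|u(t)-g_t\|_q^q\le c_1^{q-2}$. For $c_1$ small and $t\in T$, we get $\|g_t\|_q\gtrsim1$, hence $\|g_t\|_2\gtrsim1$ by H\"older's inequality.

\emph{Concentration on cubes.} Since $\langle u(0),U(0,t)g_t\rangle=\|g_t\|_2^2$,
\[
1\lesssim\Big\|\int_TU(0,t)g_t\,dt\Big\|_2^2\le\iint_{T^2}|\langle U(t,s)g_s,g_t\rangle|\,dtds .
\]
The integrand is at most one, so we may discard the region $|t-s|<\theta$ for some $\theta\gtrsim1$. Also $\|g_t\|_{q'}\lesssim1$. Hence there is $T'\subset T$ with $|T'|\gtrsim1$ such that, for $s\in T'$, the $L^q$ norm of $U(t,s)g_s$ on $\{\theta\le|t-s|\le1\}\times\R^d$ is $\gtrsim1$.

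Apply Proposition~\ref{refined}, forward or backward from the time $s$, with $R$ large. We get $\sum_B\|\one_Bg_s\|_{q'}^2\gtrsim1$. As $\sum_B\|\one_Bg_s\|_{q'}^{q'}\lesssim1$ and $q'<2$, some cube $B_s$ of side $R$ satisfies $\|\one_{B_s}g_s\|_{q'}\gtrsim1$. Consequently $\|\one_{B_s}u(s)\|_2\ge c_2\gtrsim1$.

\emph{Choice of the trajectory.} Pick $N$ times $s_i\in T'$ which are $|T'|/(2N)$-separated, and set $v_i=U(0,s_i)\one_{B_{s_i}}u(s_i)$. Then $\langle u(0),v_i\rangle\ge c_2^2$, so $\|\sum_iv_i\|_2^2\ge c_2^4N^2$. If $N\ge2c_2^{-4}$, there are $i\ne j$ with $|\langle v_i,v_j\rangle|\ge c_2^4/2$. Thus
\[
\|\one_{B_{s_j}}U(s_j,s_i)\one_{B_{s_i}}u(s_i)\|_2\ge c_2^4/2 .
\]
Take $t_0=s_i$, and the trajectory joining the centre of $B_{s_i}$ at time $s_i$ to the centre of $B_{s_j}$ at time $s_j$. In this frame both cubes become the cube of side $R$ centred at the origin. \qed

\section{Inside and beyond a boundary layer}\label{sec:layer}

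We consider potentials $V_n$ and compact intervals $I_n$ in one of two settings:
\begin{itemize}
\item[(I)] $V_n\in\V_{\e_n}$ with $\e_n\to0$, and $I_n\subset[0,1]$;
\item[(II)] $V_n=V$ satisfies \eqref{quad}, and $I_n$ is arbitrary.
\end{itemize}
A sequence of frames $(t_n,\lambda_n,\gamma_n)$ is \emph{convergent} if $t_n\in I_n$ and if, in setting (II), either $\lambda_n\to0$ or $\lambda_n\equiv1$. We work in these frames and drop the tildes, so that $0\in I_n$. In setting (II), the new potential is $\lambda_n^4V$. Lemma~\ref{comp} applies, with $V_\infty=V$ in setting (II) when $\lambda_n\equiv1$, and with $V_\infty=0$ in all other cases. The \emph{limit equation} is \eqref{nls} with the potential $V_\infty$.

\subsection{Matching with the limit equation}

\begin{lem}\label{match}
Consider a convergent sequence of frames.\\
1. For $f\in L^2$ and $s\in\R$, we have $\one_{I_n}(s)\|U_n(\cdot,s)f-U_\infty(\cdot-s)f\|_{S(I_n)}\to0$.\\
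2. Let $w$ be a global solution of the limit equation with $\|w\|_{S(\R)}<\infty$. For large $n$, the solution $w_n$ with potential $V_n$ and datum $w(0)$ exists on $I_n$, and $\|w_n-w\|_{S(I_n)}\to0$.
\end{lem}

\begin{proof}
If $V_\infty=V$ there is nothing to prove. Otherwise, the Strichartz estimates on $I_n$ are uniform in $n$, so in the first point we may take $f$ in the Schwartz class. Inside the layer $|t-s|\le T$, use Lemma~\ref{comp}. Beyond it, the $q$-th power of the $S$-norm of each term is $O(1/T)+o(1)$. This follows from Lemma~\ref{disp}, which is scale invariant, in setting (I), and from Lemma~\ref{ext} in setting (II). Let $T\to\infty$.

For the second point, set
\[
\hat w_n(t)=U_n(t,0)w(0)-i\mu\int_0^tU_n(t,s)F(w(s))ds .
\]
Approximate $F(w)$ in $L^{q'}(\R^{1+d})$ by a continuous function with compact support. The Strichartz estimates, Minkowski's inequality, the first point and dominated convergence give $\|\hat w_n-w\|_{S(I_n)}\to0$. Thus $\hat w_n$ solves the equation with potential $V_n$ up to the source $\mu(F(w)-F(\hat w_n))$, which tends to zero in $L^{q'}(I_n\times\R^d)$. Stability concludes.
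\end{proof}

\begin{lem}\label{weak}
Consider a convergent sequence of frames. Let $u_n$ be solutions on intervals $J_n$ with $0\in J_n\subset I_n$, bounded in mass and in $S(J_n)$. If $u_n(0)\wto0$, then $\one_{J_n}u_n\to0$ in $L^p_{\rm loc}(\R^{1+d})$ for all $p<q$, and $U_n(0,s_n)u_n(s_n)\wto0$ for any $s_n\in J_n$.
\end{lem}

\begin{proof}
Extend $u_n$ outside $J_n$ by the linear flow, and put $F_n=\one_{J_n}F(u_n)$. This sequence is bounded in $L^{q'}(\R^{1+d})$. Cut a bounded time interval into intervals $K_j=[\tau_j,\tau_j+\ell]$. On $K_j$, the function $u_n$ differs from $U_n(t,\tau_j)u_n(\tau_j)$ by $O(\|F_n\|_{L^{q'}(K_j\times\R^d)})$ in $L^\infty L^2$. Since $q'<2$, the total difference is $O(\ell^{1/2})$ in $L^2_{t,x}$. By Lemma~\ref{comp}, the linear pieces are precompact in $L^2_{\rm loc}$. As $\ell$ is arbitrary, so is $(u_n)$.

Along a subsequence, $u_n\to w$ in $L^2_{\rm loc}$ and almost everywhere, and $\one_{J_n}\to\one_J$ almost everywhere for some interval $J$. Then $F_n\wto\one_JF(w)$ in $L^{q'}$. Test Duhamel's formula against an $L^2$ function and use the first point of Lemma~\ref{comp}. We get
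\[
w(t)=-i\mu\int_0^tU_\infty(t-s)\one_J(s)F(w(s))ds ,
\]
with $w\in L^q(J\times\R^d)$. The Strichartz estimates, on intervals where this norm is small, give $w=0$. The first claim follows by interpolation with the $L^q$ bound. Finally, for $f\in L^2$,
\[
\langle U_n(0,s_n)u_n(s_n),f\rangle=\langle u_n(0),f\rangle-i\mu\int_0^{s_n}\langle F_n(s),U_n(s,0)f\rangle ds .
\]
By Lemma~\ref{match}, we may replace $U_n(s,0)f$ by $U_\infty(s)f\in L^q(\R^{1+d})$. The integral tends to zero because $F_n$ is bounded in $L^{q'}$ and tends to zero in $L^1_{\rm loc}$.
\end{proof}

\subsection{Removing one concentration}

\begin{prop}\label{split}
In setting (I) or (II), let $u_n$ be solutions on $I_n$ with bounded masses. Let $J_n\subset I_n$ be compact intervals with $\|u_n\|_{S(J_n)}=1$.\\
1. Along a subsequence, there is a convergent sequence of frames, with $t_n\in J_n$, in which $u_n(0)\wto\varphi\ne0$.\\
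2. Suppose that the solution $w$ of the limit equation with datum $\varphi$ is global, with $\|w\|_{S(\R)}<\infty$. Suppose also that the solutions $v_n$ with potential $V_n$ and data $u_n(0)-\varphi$ exist on $I_n$ and are bounded in $S(I_n)$. Then $\|u_n\|_{S(I_n)}$ is bounded along the subsequence.
\end{prop}

\begin{proof}
Let $s_n$ be the left endpoint of $J_n$. By Proposition~\ref{local}, the linear solution $U_n(\cdot,s_n)u_n(s_n)$ has $S(J_n)$-norm at least $\delta_0$. Proposition~\ref{inverse} provides frames with $t_n\in J_n$. Pass to a subsequence along which the scales $\lambda_n$ and the times $\tau_n$ converge. By the second point of Lemma~\ref{comp}, the values of these linear solutions at time $t_n$, seen in the frames, do not tend weakly to zero. In setting (II), if $\lim\lambda_n>0$, this remains true when $\lambda_n$ is replaced by $1$. So we may assume that the frames are convergent. By Lemma~\ref{weak}, $u_n(0)$ does not tend weakly to zero either. This proves the first point.

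For the second point, let $w_n$ be given by Lemma~\ref{match}. The function $w_n+v_n$ has the same datum as $u_n$ and is bounded in $S(I_n)$. It solves the equation up to a source $e_n$ with
\[
|e_n|=|F(w_n+v_n)-F(w_n)-F(v_n)|\lesssim|w_n||v_n|^{4/d}+|w_n|^{4/d}|v_n| .
\]
By H\"older's inequality and Lemma~\ref{match}, we may replace $w_n$ on the right by a fixed bounded function with compact support, with an arbitrarily small error in $L^{q'}$. Since $v_n(0)\wto0$, Lemma~\ref{weak} shows that $\one_{I_n}v_n\to0$ in $L^p_{\rm loc}$ for $p<q$. Both $q'$ and $4q'/d$ are less than $q$, so $e_n\to0$ in $L^{q'}(I_n\times\R^d)$. Stability concludes.
\end{proof}

\section{Global existence}\label{sec:gwp}

\begin{prop}\label{short}
For every $m<m_*$, there are $\e(m)\in(0,\e_0]$ and $C_1(m)$ such that the following holds. If $V\in\V_{\e(m)}$, every solution on a compact interval $I\subset[0,1]$ with mass at most $m$ satisfies $\|u\|_{S(I)}\le C_1(m)$.
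\end{prop}

\begin{proof}
Let $m_c$ be the supremum of the masses for which the statement holds. It is positive by Proposition~\ref{local}. Suppose that $m_c<m_*$. Then there are solutions $u_n$ in setting (I), with masses at most $m_c+1/n$ and $\|u_n\|_{S(I_n)}\to\infty$.

Apply the first point of Proposition~\ref{split}. The limit potential is zero and $\|\varphi\|_2^2\le m_c<m_*$, so Theorem~\ref{dodson} applies to $\varphi$. By weak convergence,
\[
\limsup_n\|u_n(0)-\varphi\|_2^2\le m_c-\|\varphi\|_2^2<m_c .
\]
Going back to the original variables, the definition of $m_c$ shows that for large $n$ the solutions $v_n$ exist on $I_n$ and are bounded in $S(I_n)$. The second point of Proposition~\ref{split} now gives a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For a compact interval $J$, set
\[
\eta_1(J)=|J|\int_J\|\nabla^2V_0\|_\infty dt,\qquad\eta_2(J)=\int_J\|V_1\|_\infty dt .
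\]
These numbers are invariant under the scaling of the equation. Rescale $J$ to $[0,1]$. Let $V^\sharp=\rho*V_0$ for $t\in[0,1]$, and $V^\sharp=0$ for other times. Let $W=V-V^\sharp$ on $[0,1]$. By \eqref{moll},
\[
V^\sharp\in\V_{\e}\ \text{ for }\e\ge\eta_1(J),\qquad\|W\|_{L^1L^\infty}\le c_0\eta_1(J)+\eta_2(J).
\]
If $J$ is short, Proposition~\ref{local} gives local existence, uniqueness, conservation of mass and continuous dependence.

Suppose that $\eta_1(J)^{1/2}+\eta_2(J)\le\eta$, where $\eta=\eta(m)$ is small. Let $u$ be a solution defined near some point of $J$, with mass at most $m$. Let $u^\sharp$ be the solution with potential $V^\sharp$ which agrees with $u$ at that point. By Proposition~\ref{short}, $u^\sharp$ exists on $J$, with $\|u^\sharp\|_{S(J)}\le C_1(m)$. The function $u$ solves the same equation with the source $Wu$, whose $L^1L^2$ norm is at most $\sqrt m\,\|W\|_{L^1L^\infty}$. For $\eta$ small, stability bounds the $S$-norm of $u$ by $C_1(m)+1$ on every compact subinterval of $J$ where $u$ is defined. So $u$ extends to $J$, with the same bound.

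Divide a compact interval $I$ into consecutive intervals $J_1,\dots,J_N$ such that $\eta_1(J_i)^{1/2}+\eta_2(J_i)\le\eta$, with equality for $i<N$. By the Cauchy--Schwarz inequality, $(N-1)\eta\le\eta_1(I)^{1/2}+\eta_2(I)$. Since the mass is conserved, global existence and \eqref{bound} follow.
\end{proof}

\section{Scattering with one repulsive direction}\label{sec:rep}

In this section $\mu=1$ and $V$ satisfies \eqref{quad}. All solutions are global by Theorem~\ref{main}. If $\|u\|_{S(\R)}<\infty$, the Strichartz estimates show that $U(-t)u(t)$ converges in $L^2$ as $t\to\pm\infty$. So it suffices to bound this norm. Let $m_c>0$ be the supremum of the numbers $m$ such that it is bounded uniformly over solutions of mass at most $m$. We assume $m_c<\infty$ and seek a contradiction.

\subsection{A compact solution}
For $z=(x_0,\xi_0)$, let $T_zf(x)=e^{i\xi_0\cdot x}f(x-x_0)$. Changes of frame with $\lambda=1$ leave $V$ unchanged. At each time, they act by some $T_z$ and a constant phase.

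\begin{lem}\label{ps}
Let $u_n$ be solutions with $\limsup\|u_n(0)\|_2^2\le m_c$, whose $S$-norms on both half-lines $\R_\pm$ tend to infinity or are infinite. Along a subsequence, $T_{z_n}u_n(0)$ converges in $L^2$ for suitable $z_n$. The limit has mass $m_c$, and generates a solution with infinite $S$-norm on both half-lines.
\end{lem}

\begin{proof}
Choose compact intervals $I_n\ni0$ such that $\|u_n\|_{S(I_n\cap\R_\pm)}\to\infty$. Apply Proposition~\ref{split} with $J_n$ of the form $[0,b_n]$. The hypothesis on $v_n$ holds, because their masses are eventually less than a number smaller than $m_c$. Hence $\|w\|_{S(\R)}=\infty$. By Theorem~\ref{dodson}, this forces $V_\infty=V$ and $\lambda_n\equiv1$. By the definition of $m_c$, it also forces $\|\varphi\|_2^2=m_c$. Thus the convergence to $\varphi$ is strong.

The $S$-norms of $u_n$ on both sides of $t_n$ tend to infinity. By stability, $w$ has infinite $S$-norm on both half-lines. Choose $T$ with $\|w\|_{S([-T,0])}>2$. By stability again, $\|u_n\|_{S([t_n-T,t_n])}>1$ for large $n$, so $0\le t_n\le T$. Along a subsequence $t_n\to t_\infty$. The original data $u_n(0)$, seen in the frames, then converge to $w(-t_\infty)$.
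\end{proof}

Apply the lemma to suitable time translates of solutions with masses at most $m_c+1/n$ and $S$-norms at least $n$. We obtain a solution $u$ of mass $m_c$, with infinite $S$-norm on both half-lines. Applying the lemma to the time translates of $u$ shows that
\[
u(k)=T_{z_k}\varphi_k,\qquad k\in\Z,
\]
with $\{\varphi_k\}$ precompact in $L^2$. By stability, the solutions with data $\varphi_k$ form a precompact set in $C([0,1];L^2)$ and in $S([0,1])$.

Let $\Phi$ be the classical flow at time one. By \eqref{frame}, $u(k+1)$ is also the image under $T_{\Phi(z_k)}$ of an element of a fixed compact set. Since $\langle T_zf,f'\rangle\to0$ as $|z|\to\infty$, uniformly for $f,f'$ in compact sets, we have $z_{k+1}=\Phi(z_k)+O(1)$.

Let $a_k^\pm$ be the value of $\xi_1\pm\om x_1$ at $z_k$. Then $a_{k+1}^\pm=e^{\pm\om}a_k^\pm+O(1)$. Summing these relations gives
\[
a_k^\pm=a^\pm e^{\pm\om k}+O(1)\quad(k\in\Z),\qquad a^\pm=\lim_{k\to\pm\infty}e^{\mp\om k}a_k^\pm .
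\]
The main terms describe a trajectory in the variable $x_1$. Passing to its frame, we may assume that the components $(x_1,\xi_1)$ of $z_k$ are bounded. Therefore:
\begin{equation}\label{cpt}
\parbox{0.85\textwidth}{up to changes of frame in the variables $x_2,\dots,x_d$ only, the functions $u(k+\cdot)$ form a precompact set in $S([0,1])$.}
\end{equation}

\subsection{Further regularity}
The Heisenberg observables of \cite{CM} in the repulsive direction are spanned by $e^{\mp\om t}A_\pm$, where
\[
A_\pm=-i\d_1\pm\om x_1=e^{\mp i\om x_1^2/2}(-i\d_1)e^{\pm i\om x_1^2/2}.
\]
They satisfy
\begin{equation}\label{A}
A_\pm U(t)=e^{\pm\om t}U(t)A_\pm,\qquad|A_\pm F(v)|\lesssim|v|^{4/d}|A_\pm v| .
\end{equation}
Define $\|v\|_X=\sup_k\|v\|_{S([k,k+1])}$ and $\|G\|_Y=\sup_k\|G\|_{L^{q'}([k,k+1]\times\R^d)}$. For $\kappa\in\{0,\om\}$, let
\[
\Gamma_\kappa G(t)=i\int_t^\infty e^{-\kappa(s-t)}U(t-s)G(s)ds .
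\]
By \eqref{p}, $\Gamma_\kappa$ is bounded from $Y$ to $X$, and the part $s-t\ge L$ has norm $O(e^{-cL})$. By \eqref{A}, $A_+\Gamma_0=\Gamma_\om A_+$.

We have $U(t-k)u(k)\wto0$ as $k\to\infty$. Indeed, by compactness, $u(k)$ can be approximated uniformly in $L^2$ by functions bounded in $L^1_{x_1}L^2_{x_2,\dots,x_d}$, and the dispersive estimate in the variable $x_1$ applies to these. Duhamel's formula therefore takes the reduced form, familiar from \cite{TVZ},
\begin{equation}\label{duh}
u=\Gamma_0F(u).
\end{equation}

\begin{lem}\label{reg}
The functions $A_+u$ and $A_-u$ belong to $X\cap L^\infty(\R;L^2)$.
\end{lem}

\begin{proof}
Let $P=\exp(-A_+^2/N^2)$ and $P^\perp=1-P$. The operator $P$ is the heat flow in $x_1$, conjugated by a phase. It is a contraction on every $L^p$, and tends strongly to the identity as $N\to\infty$ if $p<\infty$. Moreover $\|A_+Pf\|_q\lesssim N\|f\|_q$. By \eqref{cpt}, $\|P^\perp u\|_X\to0$ as $N\to\infty$.

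Fix $C_0>0$. We claim that if $\eta$ is small, and then $N$ is large, the conditions
\[
\|u-v\|_X\le\eta,\qquad|G|\le C_0(|u|^{4/d}+|v|^{4/d})|h|
\]
imply
\begin{equation}\label{half}
\|P^\perp\Gamma_\kappa G\|_X\le\tfrac12\|h\|_X .
\end{equation}
By \eqref{cpt}, there is $R$ such that the set $Z=\{|x_1|\le R,\ R^{-1}\le|u|\le R\}$ satisfies $\|u\one_{Z^c}\|_X\le\eta$. Its measure in each unit time slab is at most $R^2m_c$. So we can write $G=G_1+G_2$, with
\[
|G_1|\lesssim R^{4/d}\one_Z|h|,\qquad\|G_2\|_Y\lesssim\eta^{4/d}\|h\|_X .
\]
Fix $\eta$ so that $G_2$ contributes at most $\frac16\|h\|_X$. On unit time slabs, $G_1$ is $O_R(\|h\|_X)$ in $L^{q'}_{t,x}$ and in $L^2_{t,x}$. Fix $L$ so that the part $s-t\ge L$ of $P^\perp\Gamma_\kappa G_1$ also contributes at most $\frac16\|h\|_X$.

Call $H$ the remaining part. On unit time intervals, $H$ is $O_{R,L}(\|h\|_X)$ in $L^aL^b$, by Minkowski's inequality and \eqref{str}. By duality,
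\[
\|H(t)\|_2\lesssim_{R,L}\|h\|_X\,\big\|\one_{|x_1|\le R}U(\cdot)P^\perp\big\|_{L^2(\R^d)\to L^2([0,L]\times\R^d)} .
\]
The group $U$ is a tensor product whose factors are unitary. So the last norm equals the norm of $\mathcal KP^\perp$ in dimension one, where $\mathcal Kf=\one_{|x_1|\le R}\,e^{it(\d_1^2+\om^2x_1^2)/2}f$. The kernel of $\mathcal K\mathcal K^*$ is bounded for $|t-s|\ge\theta$, and the part $|t-s|<\theta$ has operator norm $O(\theta)$. Hence $\mathcal K$ is compact. Since $P^\perp$ is self-adjoint and tends strongly to zero, $\|\mathcal KP^\perp\|\to0$ as $N\to\infty$. Interpolating between $L^\infty L^2$ and $L^aL^b$ gives $\|H\|_X\le\frac16\|h\|_X$ for large $N$. This proves \eqref{half}.

Take $N$ so large that also $\|P^\perp u\|_X\le\eta$. Define $v_0=Pu$ and $v_{j+1}=v_0+P^\perp\Gamma_0F(v_j)$. By \eqref{duh}, $u=v_0+P^\perp\Gamma_0F(u)$. From \eqref{A} and \eqref{half}, by induction,
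\[
\|u-v_{j+1}\|_X\le\tfrac12\|u-v_j\|_X,\qquad\|A_+v_{j+1}\|_X\le\|A_+v_0\|_X+\tfrac12\|A_+v_j\|_X .
\]
So $v_j\to u$ in $X$ while $A_+v_j$ stays bounded, and $A_+u\in X$. Then $A_+F(u)\in Y$ and $A_+u=\Gamma_\om A_+F(u)$. The dual Strichartz estimate on unit intervals, summed against the weight $e^{-\om(s-t)}$, shows that $A_+u(t)$ is bounded in $L^2$. The same argument for the solution $\bar u(-t)$ gives the result for $A_-$.
\end{proof}

\subsection{Conclusion}
By \eqref{A}, the functions $e^{\mp\om t}A_\pm u$ solve the linear equation with sources $e^{\mp\om t}A_\pm F(u)$. Locally in time, these functions are in $L^\infty L^2\cap L^q_{t,x}$ and the sources are in $L^{q'}_{t,x}$. The $L^2$ identity is valid in this class (see \cite{Oz}), and reads
\[
\frac d{dt}\|A_\pm u\|_2^2=\pm2\om\|A_\pm u\|_2^2+2\IM\langle A_\pm F(u),A_\pm u\rangle .
\]
Both $\d_1u$ and $x_1u$ are in $X$, so we may integrate by parts:
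\begin{align*}
\IM\big(\langle A_+F(u),A_+u\rangle-\langle A_-F(u),A_-u\rangle\big)
&=-2\om\int x_1|u|^2\,\d_1|u|^{4/d}dx\\
&=\frac{4\om}{d+2}\|u\|_q^q\ \ge0 .
\end{align*}
Together with the uncertainty principle, this gives
\[
\frac d{dt}\big(\|A_+u\|_2^2-\|A_-u\|_2^2\big)\ge4\om\big(\|\d_1u\|_2^2+\om^2\|x_1u\|_2^2\big)\ge4\om^2m_c .
\]
The quantity being differentiated is bounded on $\R$ by Lemma~\ref{reg}. This contradiction shows that $m_c=\infty$, and proves Theorem~\ref{scat}. \qed

\end{document}
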